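# A short proof of the formula for the derived series of GGS-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petschick determined the index of every term of the derived series of a GGS-group with non-constant defining tuple. We give a short proof that starts from the definition of the group and uses only elementary commutator calculus. The branch structure follows from one propagation argument. The dependence on the defining tuple follows from testing one identity on the functions $1$, $x$ and $x^2$.

## 1. Introduction

Let $p$ be an odd prime, and let $\mathbf e=(e(1),\dots,e(p-1))$ be a non-constant tuple over $\mathbb F_p$. Automorphisms of the rooted tree of words over $\mathbb F_p$ act on the right. We identify an automorphism $g$ that fixes the first level with the tuple $(g|_x)_{x\in\mathbb F_p}$ of its sections, which we call its coordinates. Let $a$ add $1$ to the first letter of a word, and define $b$ by
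$$b|_0=b,\qquad b|_x=a^{e(x)}\quad(x\ne0).$$
Both elements have order $p$. The *GGS-group* defined by $\mathbf e$ is $G=\langle a,b\rangle$.

Let $\mathbf e'$ be the tuple of differences of consecutive entries of $\mathbf e$, and let $\mathbf e''=(\mathbf e')'$. A tuple is *symmetric* if it equals its reverse. This includes the empty tuple, which occurs as $\mathbf e''$ when $p=3$. Write $\operatorname{sym}$ and $\operatorname{con}$ for the indicator functions of symmetric and constant tuples, and put
$$s=\operatorname{sym}(\mathbf e),\qquad d=\operatorname{con}(\mathbf e')+\operatorname{sym}(\mathbf e'').$$
We write $L^{\times p}$ for the direct product of $p$ copies of a group $L$.

**Theorem** (Petschick [P, Theorems 1.1 and 1.2]). *We have $\log_p|G:G'|=2$, and for $n\ge2$,*
$$\log_p|G:G^{(n)}|=p^{n-2}(p+d)-\frac{p^{n-1}-1}{p-1}\,s+1 .$$
*Moreover, $G^{(n)}=(G^{(n-1)})^{\times p}$ for $n\ge 3$.*

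### Previous work

Vieira [V] treated the Gupta–Sidki $3$-group. The only proof of the general theorem that I know is Petschick's. It appeared as the preprint [P] and, after revision, as [P′]. My comparisons are with [P], since I have not seen the full text of [P′].

That proof starts from the branch structure of $G$, which Fernández-Alcober and Zugadi-Reizabal [FZ, Section 3] established by normalising $\mathbf e$ and distinguishing cases. It then has three steps.

- It shows that $\gamma_3(G)^{\times p}\le G''$, using the isomorphism classification of GGS-groups and further explicit commutators [P, Proposition 2.14]. For non-symmetric $\mathbf e$, this inclusion is due to Fernández-Alcober, Garrido and Uria-Albizuri [FGU, proof of Theorem 2.7].
- It computes the sections of a family of normal generators of $G''$, and determines the ranks of the associated circulant matrices through the König–Rados theorem [P, Propositions 2.6 and 3.1].
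- It finds $G'''$ from an explicit element of $G''$.

### What is new

The contribution of this paper is the proof. We keep Petschick's plan of placing $G''$ between $\gamma_3(G)^{\times p}$ and $(G')^{\times p}$, where the shift-invariant subgroups form a chain. We replace each of the three steps.

1. Lemma 2 gives, by one argument, both the branching inclusion of [FZ, Lemma 3.2] and Petschick's strengthening for symmetric tuples. As in [FZ], we use a commutator supported on two coordinates. The new point is that it carries a centralising property from one coordinate to the next, and hence to all of them. No normalisation of $\mathbf e$ is needed.
2. Lemma 3 computes the annihilator of $G''$ modulo $\gamma_3(G)^{\times p}$. The annihilator is the solution space of one identity, so no matrices or rank computations occur.
3. The description of $G'''$ follows formally from the fact that $G'/\gamma_3(G)$ is cyclic.

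No result on GGS-groups is assumed. Citations below serve only to give credit.

## 2. Preliminaries

We use $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Put
$$K=\gamma_3(G)=[G',G],\qquad c=[b,a],\qquad b_x=b^{a^x},\qquad S=\langle b_x: x\in\mathbb F_p\rangle .$$
Conjugation by $a$ shifts coordinates: $g^a|_{x+1}=g|_x$. Hence $b_x|_x=b$, and $b_x|_y=a^{e(y-x)}$ for $y\neq x$. The group $S$ is the normal closure of $b$ and fixes the first level. So $|G:S|=p$ and $G'\le S\le G^{\times p}$.

For $x\ne y$, the commutator $[b_x,b_y]$ is trivial outside the coordinates $x$ and $y$, and
$$[b_x,b_y]\big|_x=[b,a^{e(x-y)}],\qquad [b_x,b_y]\big|_y=[a^{e(y-x)},b]. \tag{1}$$

The next lemma is standard; see [FGU, Lemma 2.5] and [FZ, Theorems 2.1 and 2.14].

**Lemma 1.**

(a) *The group $G'$, and hence $S$, projects onto $G$ in every coordinate.*

(b) *The group $G'/K=\langle cK\rangle$ has order $p$. Also $|G:G'|=p^2$ and $|G:S'|=p^{p+1}$.*

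*Proof.* (a) The elements $b_x^{-1}b_y$ lie in $G'$. Their $0$-coordinates include $a^{e(-y)-e(-x)}$ and $a^{-e(-x)}b$ for all $x,y\ne0$. These generate $G$, because $\mathbf e$ is non-constant. Conjugation by $a$ gives the other coordinates.

(b) By induction, $G$ induces a $p$-group on each level of the tree, so it is residually nilpotent. By (a), $G'\neq1$, and therefore $G'\ne K$. Now $G'/K$ is generated by $cK$, and $c^p\equiv[b,a^p]=1$ modulo $K$. So $G'/K$ has order $p$.

Since $G'\ne K$, the group $G/G'$ is not cyclic. It is therefore elementary abelian with basis $aG',bG'$. Taking the exponent of $b$ in each coordinate defines a homomorphism $S\to\mathbb F_p^{\,p}$ that sends the $b_x$ to the standard basis. As $S$ is generated by $p$ elements of order $p$, we get $S/S'\cong\mathbb F_p^{\,p}$. ∎

## 3. Branching

**Lemma 2.** *Let $H=G'$ if $\mathbf e$ is symmetric, and $H=S$ otherwise. Then $K^{\times p}\le[S',H]$.*

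*Proof.* The subgroup $M=[S',H]$ is normal in $G$. Put
$$N=\{u\in G:(u,1,\dots,1)\in M\},\qquad C=\{u\in G:[G',u]\le N\}.$$
By Lemma 1(a), $N$ is normal in $G$, and hence so is $C$. Shifting coordinates gives $N^{\times p}\le M$. It therefore suffices to prove that $C=G$. Put
$$D_x=\{h\in H: h|_x\in C\}.$$
These are normal subgroups of $S$, and $D_x^{\,a}=D_{x+1}$. Fix $i\ne0$ with $e(i)\ne0$.

We claim that $D_0\le D_i$. Let $z=[b_i,b_0]$ and $h\in D_0$. The element $[z,h]\in M$ is trivial outside the coordinates $0$ and $i$, and its $0$-coordinate lies in $[G',C]\le N$. Since $N^{\times p}\le M$, we can delete that coordinate without leaving $M$. Shifting then gives $[z|_i,h|_i]\in N$.

Thus $z|_i=[b,a^{e(i)}]$ centralises, modulo $N$, the projection $E$ of $D_0$ to coordinate $i$. By Lemma 1(a), $E$ is normal in $G$. So the normal closure of $z|_i$ also centralises $E$ modulo $N$. This normal closure is $G'$, because $b$ and $a^{e(i)}$ generate $G$. Hence $E\le C$, which proves the claim.

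Conjugating by powers of $a^i$ gives
$$D_0\le D_i\le D_{2i}\le\dots\le D_{pi}=D_0 .$$
So all the $D_x$ coincide, and $D_0$ is normal in $G$.

Finally, the element
$$b_i^{\,e(i)}\,b_{-i}^{\,-e(-i)}$$
lies in $H$ and has trivial $0$-coordinate, so it lies in $D_0$. Conjugating by $a^i$ shows that $b_{2i}$ is a power of $b$ modulo $D_0$. In $G/D_0$, therefore, $\langle a^{2i}\rangle=\langle a\rangle$ normalises $\langle b\rangle$. Hence $G/D_0$ has order dividing $p^2$ and is abelian. Thus $G'\le D_0$, and Lemma 1(a) gives $C=G$. ∎

## 4. The annihilator of the second derived subgroup

Let $V$ be the space of functions $\mathbb F_p\to\mathbb F_p$, with the non-degenerate pairing $\langle f,v\rangle=\sum_x f(x)v(x)$. For $g\in(G')^{\times p}$, define $\bar g\in V$ by
$$g|_x\equiv c^{\,\bar g(x)}\pmod K.$$
This identifies $(G')^{\times p}/K^{\times p}$ with $V$. Conjugation by $a$ becomes translation.

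For $0\le k\le p$, let $P_k\le V$ be the $k$-dimensional space of polynomial functions of degree less than $k$. It is classical that every translation-invariant subspace of $V=P_p$ is one of the $P_k$. Indeed, if an element of largest degree in a non-zero invariant subspace has degree $k-1$, then its iterated differences have degrees $k-2,\dots,0$.

**Lemma 3.** *The images of $S'$ and $G''$ in $V$ have annihilators $P_s$ and $P_d$, respectively.*

*Proof.* Both annihilators are translation-invariant. So in each case we need only find the first of $1,x,x^2,\dots$ that is not in the annihilator.

Since $G/K$ has class two, the map $S\times S\to V$, $(g,h)\mapsto\overline{[g,h]}$, is alternating and is a homomorphism in each argument. Put $e(0)=0$. By (1), for all $f\in V$ and $x,y\in\mathbb F_p$,
$$\omega_f(x,y):=\big\langle f,\overline{[b_x,b_y]}\big\rangle=f(x)e(x-y)-f(y)e(y-x).$$

Thus $f$ annihilates $S'$ if and only if $\omega_f=0$. For $f=1$, this says that $\mathbf e$ is symmetric. For $f(x)=x$ it fails, because $\omega_f(x,0)=xe(x)$. So the annihilator of $S'$ is $P_s$.

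The elements $b_xb_0^{-1}$ generate $G'$ modulo $S'$: they lie in $G'$ and span a subgroup of index $p$ in $S/S'$. Expanding $\overline{[b_xb_0^{-1},b_yb_0^{-1}]}$, we see that $f$ annihilates $G''$ if and only if
$$\omega_f(x,y)=\omega_f(x,0)-\omega_f(y,0)\qquad\text{for all }x,y\in\mathbb F_p. \tag{2}$$

*The function $f=1$.* Put $r(x)=e(x)-e(-x)$. Then (2) reads $r(x-y)=r(x)-r(y)$, which says that $r$ is linear. Since $r$ is odd, this holds if and only if $r(1),\dots,r(p-1)$ is an arithmetic progression. The tuple of second differences of this sequence is $\mathbf e''$ minus its reverse. So (2) holds if and only if $\mathbf e''$ is symmetric.

If $\mathbf e''$ is not symmetric, then $\mathbf e'$ is not constant, so $d=0$ and we are done. Assume from now on that $\mathbf e''$ is symmetric, and write $r(x)=2\lambda x$.

*The function $f(x)=x$.* Put $q(x)=x(e(x)-\lambda x)$. Substituting $e(y-x)=e(x-y)-2\lambda(x-y)$ gives
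$$\omega_f(x,y)=q(x-y)+\lambda(x^2-y^2).$$
So (2) says that $q$ is linear, that is, $e(x)=\lambda x+\mu$ for some $\mu$ and all $x\ne0$. If $\mathbf e$ is an arithmetic progression, its slope must be $\lambda$, since $r(x)=2\lambda x$. So (2) holds if and only if $\mathbf e'$ is constant.

If $\mathbf e'$ is not constant, then $d=1$ and we are done. Otherwise $d=2$, and $\lambda\ne0$ because $\mathbf e$ is non-constant.

*The function $f(x)=x^2$.* At $(x,y)=(1,-1)$, equation (2) reads $r(2)=r(1)$. This is false, since $\lambda\neq0$. ∎

## 5. Proof of the theorem

We use the following observation twice. If $L\le G$, and $R\le G^{\times p}$ projects onto $Q$ in every coordinate, then
$$[L^{\times p},R]=[L,Q]^{\times p}. \tag{3}$$
The inclusion $\le$ is clear. For the other inclusion, take commutators with elements of $L^{\times p}$ supported in one coordinate.

**The second derived subgroup.** We first show that $K^{\times p}\le G''$. If $\mathbf e$ is symmetric, Lemma 2 gives $K^{\times p}\le[S',G']\le G''$. Otherwise Lemma 2 gives $K^{\times p}\le S'$, so $S'=(G')^{\times p}$ by Lemma 3. Then, as in [FGU], Lemma 1(a) and (3) give
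$$G''\ge[S',G']=[(G')^{\times p},G']=K^{\times p}.$$
Thus $K^{\times p}\le G''\le S'\le (G')^{\times p}$ for every $\mathbf e$, and Lemma 3 yields
$$|(G')^{\times p}:S'|=p^s,\qquad |(G')^{\times p}:G''|=p^d. \tag{4}$$

**The higher derived subgroups.** Since $G'/K$ is cyclic, $G'/[K,G']$ is cyclic modulo its centre, and hence abelian. So $G''=[K,G']$. By Lemma 1(a), $G''$ projects onto $G'$ in every coordinate. Therefore (3) gives
$$G'''\ge[K^{\times p},G'']=[K,G']^{\times p}=(G'')^{\times p}.$$
The reverse inclusion follows from $G'\le G^{\times p}$. Taking derived subgroups repeatedly, we obtain
$$G^{(n)}=(G^{(n-1)})^{\times p}\qquad(n\ge3). \tag{5}$$

**The indices.** Put $\ell_n=\log_p|G:G^{(n)}|$. Lemma 1(b) gives $\ell_1=2$. Together with (4), it also gives, for $n\ge2$,
$$\ell_n=(p+1)-s+\log_p|(G')^{\times p}:G^{(n)}| .$$
The last term equals $d$ for $n=2$, by (4). It equals $p(\ell_{n-1}-2)$ for $n\ge3$, by (5). Hence
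$$\ell_2-1=p+d-s,\qquad \ell_n-1=p(\ell_{n-1}-1)-s\quad(n\ge3).$$
It follows that
$$\ell_n-1=p^{n-2}(p+d)-s\,(1+p+\dots+p^{n-2}),$$
which is the stated formula. ∎

## 6. Remarks

**1.** The proof describes $G''$ explicitly:
$$G''=\{g\in(G')^{\times p}:\ \langle f,\bar g\rangle=0\text{ for all }f\in P_d\}.$$
In particular, (5) holds for $n=2$ exactly when $d=0$. The last sentence of [P, Theorem 1.2] asserts this equality whenever $d-s=0$. Symmetric tuples must be excluded there, since they have $d=s=1$. The index formula is unaffected.

**2.** The argument for (5) in [P] uses two shifts of $(c,c^{-2},c,1,\dots,1)$ whose supports meet in one point, which requires $p\ge5$. The argument above also covers $p=3$.

**3.** We also recover the result of [P] that every factor $G^{(n)}/G^{(n+1)}$ is elementary abelian. The group $G/K$ has class two and is generated by elements of odd order $p$, so it has exponent $p$. Hence $p$th powers of elements of $G'$ lie in $K^{\times p}\le G''$. For $n\ge2$, equation (5) embeds $G^{(n)}/G^{(n+1)}$ in $(G^{(n-1)}/G^{(n)})^{\times p}$, and induction applies.
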